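\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Leg}{\mathsf P}
\newcommand{\Bes}{\mathsf J}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{\emph{#1}}\ }

\begin{document}
\title{Detection-dependent NOON state interference for every photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shape, coherence time and visibility of a full-range NOON state interference pattern depend on the numbers $m$ and $n$ of photons detected at the two outputs. This dependence has been measured and calculated for $N=m+n\le6$. We obtain laws for all three quantities that cover every $N$ and every detection scheme. For twin-Fock input, exactly eleven schemes give a dip, and every scheme with $N>20$ gives a bump. As the scheme moves away from the balanced and fully bunched cases, the width of the upper envelope approaches a universal multiple of $|mn(m-n)|^{1/3}N^{-7/6}$. It is largest at $m/n\to2+\sqrt3$, where it falls only as $N^{-1/6}$. The lower envelope instead broadens without limit in every scheme. With arbitrary multi-pair emission and loss, the central visibility tends to one uniformly over all schemes.
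\end{abstract}
\maketitle

\hd{Introduction}
Two-path interference of many photons is the basis of quantum lithography and of phase sensing below the shot-noise limit \cite{Boto,HB}. In a common form, often called NOON state interference, $N/2$ down-converted photons enter each input of a balanced interferometer, and $m$ and $n$ photons are counted at the outputs \cite{Nagata,Xiang}. Jin \emph{et al.} \cite{Jin} scanned the path delay over its full range for $N\le6$. They found that the shape, coherence time and visibility of the pattern all change with the scheme $m/n$, and they calculated these patterns individually.

Less is known for larger $N$. Ra \emph{et al.} \cite{Ra}, building on Ref.~\cite{Tichy}, discovered detection-dependent coherence times at a single beam splitter, which corresponds to one fixed phase of the interferometer. They derived an $N^{-1/2}$ law for the $N/0$ scheme and plotted growing widths for several others. Hofmann \emph{et al.} \cite{Hofmann} described the fringes at zero delay semiclassically and noted their Airy turning points. The large-$N$ output statistics of partially indistinguishable photons are studied in Refs.~\cite{Villalobos,Botero}. To our knowledge, no earlier work classifies the envelopes or gives their widths for a general scheme.

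In this Letter we do both, with estimates that are uniform over all schemes. We also bound the visibility for arbitrary multi-pair emission and loss. The work is analytical, and the proofs are in the Supplementary Information.

\hd{Setup and results}
We use the model of Ref.~\cite{Jin}. The input is $|j,j\rangle$ with $N=2j$. All photons share one spectral mode, whose normalized spectrum $S(\omega)$ has finite variance $\Omega^2$. One arm is delayed by $\tau$, and we write
\begin{equation}
\int S(\omega)e^{i\omega\tau}d\omega=re^{i\phi},\qquad I=r^2 .
\end{equation}
The indistinguishability $I$ is set by the coarse delay, while $\phi$ is scanned by a fine actuator. We treat them as independent.

By symmetry we take $m\ge n$, and we put $k=(m-n)/2$. The detection probability $P_{mn}(I,\phi)$ has upper envelope, lower envelope and large-delay baseline
\begin{equation}
U(I)=\max_\phi P_{mn},\qquad L(I)=\min_\phi P_{mn},\qquad B=2^{-N}\binom Nm .
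\end{equation}
We call the pattern a \emph{bump} if $U(1)-B>B-L(1)$, a \emph{dip} if the reverse inequality holds, and \emph{symmetric} in the case of equality.

\smallskip\noindent\textbf{Theorem 1 (shape).}
\emph{The schemes $1/1$ and $2/0$ are symmetric. The dips are exactly}
\[
3/1,\ 4/2,\ 5/3,\ 6/4,\ 7/5,\ 8/6,\ 9/7,\qquad 9/5,\ 10/6,\ 11/7,\ 12/8 .
\]
\emph{Every other scheme is a bump.}
\smallskip

This agrees with the shapes reported in Ref.~\cite{Jin} for $N=2,4,6$, except for $3/3$. We return to that case in the Discussion.

The coherence times $T_U$ and $T_L$ are the full widths of the two envelopes, taken between the outermost delays at which the excursion from $B$ has half its central value. These delays correspond to
\begin{equation}
I_U=\min\{I:\,U(I)\ge[U(1)+B]/2\},\qquad I_L=\min\{I:\,L(I)\le B/2\},
\end{equation}
where we used $L(1)=0$. The upper envelope is controlled by the scale $\Delta$ and the function $F$ defined by
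\begin{equation}
\Delta=\Big[\frac{mn(m-n)}{N^2}\Big]^{1/3},\qquad
F(v)=\max_z A_v(z),\qquad
A_v(z)=\int\Ai^2(z+\sqrt v\,y)\,\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy .
\end{equation}
Gaussian smoothing strictly lowers the maximum, so $F$ decreases continuously to zero. Let $v_*$ be the unique solution of $F(v_*)=F(0)/2$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive absolute constants.

\smallskip\noindent\textbf{Theorem 2 (upper envelope).}
\emph{For all schemes, $1-I_U\asymp(1+\Delta)^2/N$. Along any sequence of schemes with $\Delta\to\infty$, and for each fixed $v\ge0$,}
\begin{equation}
U\Big(1-\frac{4v\Delta^2}{N}\Big)\sim\sqrt{\frac2{k\Delta}}\,F(v),
\qquad
T_U\sim\frac{4\sqrt{v_*}}{\Omega}\,\frac{[mn(m-n)]^{1/3}}{N^{7/6}} .
\label{law}
\end{equation}

The condition $\Delta\to\infty$ only requires that $m-n$ and $n$ both grow, however slowly. The spectrum enters only through $\Omega$. Maximizing $mn(m-n)$ at fixed $N$ identifies the scheme with the longest coherence time:
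\begin{equation}
\frac mn\to2+\sqrt3,\qquad \max_{m+n=N}T_U\sim\frac{4\sqrt{v_*}}{108^{1/6}\,\Omega}\,N^{-1/6}.
\end{equation}
This exceeds the widths of the balanced and $N/0$ schemes by a factor of order $N^{1/3}$. Six photons are far from the asymptotic regime. Even so, $mn(m-n)$ is then largest for $5/1$, which was the widest pattern measured in Ref.~\cite{Jin}.

\smallskip\noindent\textbf{Theorem 3 (lower envelope).}
\emph{For all schemes, $1/I_L\asymp\max\{k^2/j,\ j^2B^2\}$. For a Gaussian spectrum, $I=e^{-\Omega^2\tau^2}$, it follows that}
\begin{equation}
(\Omega T_L/2)^2=\ln\max\{k^2/j,\ j^2B^2\}+O(1).
\end{equation}
\emph{At large $N$, the smallest value of the right side over all schemes is $\ln\ln N+O(1)$, and the largest is $\ln N+O(1)$.}
\smallskip

Thus the two envelopes of one pattern move in opposite directions. In every scheme the upper one contracts to zero width, while the lower one becomes arbitrarily wider than the single-photon pattern. Table~\ref{tab1} lists the main regimes.

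\begin{table}[h]
\begin{tabular}{c|cccc}
\hline\hline
Scheme & $m-n$ fixed & $m-n\sim\sqrt{2N\ln N}$ & $m/n\to$ const $>1$ & $n$ fixed\\
\hline
Shape & bump & bump & bump & bump\\
Order of $\Omega T_U$ & $N^{-1/2}$ & $N^{-1/3}(\ln N)^{1/6}$ & $N^{-1/6}$ & $N^{-1/2}$\\
Leading term of $\Omega T_L$ & $2\sqrt{\ln N}$ & $2\sqrt{\ln\ln N}$ & $2\sqrt{\ln N}$ & $2\sqrt{\ln N}$\\
\hline\hline
\end{tabular}
\caption{\label{tab1}Pattern parameters at large $N$. The last row assumes a Gaussian spectrum.}
\end{table}

\hd{Theoretical analysis}
The results rest on an exact description of the delay as readout noise. Let $\hat X,\hat Z$ be Pauli matrices on the two input paths, and put $\hat M_\phi=\cos\phi\,\hat Z-\sin\phi\,\hat X$. At frequency $\omega$, the projectors onto the two outputs are $(1\pm\hat M_{\omega\tau})/2$. Restricted to the occupied spectral mode, they become
\begin{equation}
\hat\Pi_\pm=\tfrac12(1\pm r\hat M_\phi)
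=(1-\epsilon)\tfrac12(1\pm\hat M_\phi)+\epsilon\,\tfrac12(1\mp\hat M_\phi),\qquad \epsilon=\tfrac12(1-r).
\end{equation}
An $N$-photon counting projector is a sum of tensor products of one-photon projectors, so the restriction can be made factor by factor. The delayed interferometer is therefore equivalent to a monochromatic one, after which each photon independently changes output with probability $\epsilon$.

The monochromatic interferometer gives $j+l$ and $j-l$ photons with probability $d^j_{l0}(\phi)^2$, where $d^j$ is the Wigner matrix \cite{Campos}. Hence
\begin{equation}
P_{mn}=\sum_{l=-j}^j d^j_{l0}(\phi)^2\,R(k|l),
\label{channel}
\end{equation}
where $R(\cdot|l)$ is the distribution of the half-difference $K$ of the counts after the flips. Given $l$, the variable $K+j$ is a sum of $N$ independent Bernoulli variables, and $K$ has mean $rl$ and variance
\begin{equation}
\sigma^2=N(1-I)/4 .
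\end{equation}

The characteristic function of $K$ is the expectation of $[\cos(\theta/2)+ir\sin(\theta/2)\hat M_\phi]^{\otimes N}$. Put $s=\sin(\theta/2)$, $a=|\sin\phi|$ and $D=1-(1-I)s^2$. The matrix in brackets is $\sqrt D$ times a rotation that tilts the $Z$ axis by an angle $\beta$, with $\sin(\beta/2)=ras/\sqrt D$. Its expectation in $|j,j\rangle$ is a Legendre polynomial, so
\begin{equation}
\langle e^{i\theta K}\rangle=D^j\,\Leg_j(\cos\beta),\qquad
P_{mn}=\frac1\pi\int_0^\pi\cos(k\theta)\,D^j\,\Leg_j(\cos\beta)\,d\theta .
\label{fourier}
\end{equation}
For $N=2$ and $4$ this gives the formulas of Ref.~\cite{Jin}, with $I$ normalized to one at zero delay.

Equation~(\ref{channel}) also suggests why the two envelopes differ. The ideal distribution of $l$ has a caustic at $l\approx ja$. The upper envelope is reached by steering this caustic onto $k$, where its width is $\Delta$, and it decays once $\sigma$ is comparable to $\Delta$. The lower envelope recovers only when no phase can deplete the outcome $k$. This requires the much stronger mixing $I\ll1$.

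\hd{Discussion}
Multi-pair emission combined with loss was the main limitation in Ref.~\cite{Jin}. Consider a source of states $|p,p\rangle$ in one spectral mode, with any distribution of $p$. Let both outputs have efficiency $\eta$ and number-resolving detectors. Let $V=(U-L)/(U+L)$ be the visibility of the $m/n$ rate at $I=1$.

\smallskip\noindent\textbf{Theorem 4 (visibility).}
\emph{There is an absolute constant $C$ such that, for every such source, every $\eta$, and every scheme with $N\ge2$ and nonzero rate,}
\begin{equation}
1-V\le\min\Big\{2(N+1)e^{-(m-n)^2/2N},\ \ C\,\frac{(\ln N)^{3/2}}{\sqrt N}\Big\}.
\end{equation}
\emph{For the $N/0$ scheme, $1-V\le2(N+1)2^{-N}$.}
\smallskip

The robustness of $N/0$ fringes at high gain was known for squeezed vacuum \cite{Agarwal,Sciarrino}, and was seen in Ref.~\cite{Jin}. Theorem 4 shows that every scheme becomes robust at large $N$, independently of gain and loss. The poor visibility of $3/1$ and $4/2$ at high pump power is therefore a few-photon effect. This is a statement about contrast and does not imply improved phase sensitivity.

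Multi-pair emission also accounts for the $3/3$ shape. For squeezed vacuum with mean pair number $\mu$, the normalized pattern depends on $\mu$ and $\eta$ only through $\rho=(1+\mu)/[\mu(1-\eta)^2]$. We show in Sec.~E that $3/3$ turns into a dip whenever $\rho\le8$. The values $\mu=0.6$ and $\eta=0.2$ used to model the six-photon data in Ref.~\cite{Jin} give $\rho=25/6$.

Our results have limits. Theorems 1--3 assume a fixed number of pairs. All four assume a single spectral mode and no dark counts. Multiplexed click detectors only approximate number resolution when extra photons are present. We have not evaluated $v_*$ numerically or optimized the constants implied by $\asymp$.

\hd{Conclusion}
We have extended the theory of full-range NOON state interference from six photons to all photon numbers. Dips form a finite list that ends at twenty photons. The upper-envelope coherence time follows one law whose exponent ranges from $-1/2$ to $-1/6$ according to the scheme, while the lower envelope always broadens. The central visibility tends to one in every scheme, whatever the pair statistics and loss.

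\hd{Supplementary Information}
Throughout, $C$ and $c$ denote positive absolute constants, $\nu=j+\frac12$, $u=\cos\phi$ and $b=\nu ra$. Bessel functions are written $\Bes_k$.

\hd{A. Standard facts}
For $0<\beta<\pi$ we have $|\Leg_j(\cos\beta)|\le\min\{1,(j\sin\beta)^{-1/2}\}$. The formulas of Stieltjes and Hilb \cite[Sec.~8.21]{Szego} give, uniformly in $j$ and $\beta$,
\begin{align}
\Leg_j(\cos\beta)&=\sqrt{\frac2{\pi j\sin\beta}}\cos\Big(\nu\beta-\frac\pi4\Big)+O\big(\min\{(j\sin\beta)^{-1/2},(j\sin\beta)^{-3/2}\}\big),\label{stieltjes}\\
\Leg_j(\cos\beta)&=\Bes_0(\nu\beta)+O(\beta^2)\qquad(\beta\le\pi/2).\label{hilb}
\end{align}
The standard Jacobi-polynomial integrals \cite[7.391]{GR} give
\begin{equation}
\int_{-1}^1(d^j_{kl})^2du=\frac1\nu,\qquad
\int_{-1}^1\frac{(d^j_{kl})^2}{1-u}\,du=\frac1{|k-l|}\quad(k\ne l).
\label{sum}
\end{equation}
Write $B=B_{j,k}=B_{j,0}\prod_{i=1}^k(j-i+1)/(j+i)$. Bounding each factor gives
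\begin{equation}
\frac{e^{-k^2/(n+1)}}{2\sqrt j}\le B\le\frac{e^{-k^2/m}}{\sqrt{\pi j}} .
\label{B}
\end{equation}

A sum of independent Bernoulli variables with variance $\sigma^2$ has a characteristic function bounded by $e^{-2\sigma^2s^2}$. Each of its point probabilities is therefore at most $C/\sigma$. If the sum has $N$ terms and integer mean $m$, Hoeffding's theorem \cite{H56} states that it equals $m$ with probability at least $\binom Nm(m/N)^m(1-m/N)^{N-m}$. \emph{Tilting by $\lambda$} means reweighting by $e^{\lambda K}$ and normalizing. This keeps the Bernoulli variables independent, and multiplies their variances by a factor of at least $e^{-|\lambda|}$.

\hd{B. Proof of Theorem 1}
At $I=1$ the pattern is $d^j_{k0}(\phi)^2$. It vanishes at $\phi=0$ if $k\ge1$, and at the zeros of $\Leg_j(u)$ if $k=0$. Hence $L(1)=0$, and we must compare $M_{j,k}=\max_\phi(d^j_{k0})^2$ with $2B_{j,k}$.

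\smallskip\noindent\textbf{Lemma.} \emph{Let $k\ge1$. On $0<\phi\le\pi/2$, the first local maximum of $(d^j_{k0})^2$ is the global one, and it satisfies $\nu\sin\phi>k$. Moreover, $M_{j,k}$ decreases strictly with $j$, and $M_{j,k}>\max\Bes_k^2$.}
\smallskip

\emph{Proof.} We adapt the classical methods of Sonin and of Szeg\H o and Sz\'asz \cite{Szego,Szasz}. Put $u=\tanh\xi$ and $Y=d^j_{k0}$, with the sign chosen so that $Y>0$ at large $\xi$. Then $Y''=-QY$, where $Q=j(j+1)\sech^2\xi-k^2$ decreases for $\xi>0$.

Where $Q\le0$, the product $YY'$ increases to zero, so $Y$ has no critical point. Where $Q>0$, the function $Y^2+Y'^2/Q$ has derivative $-Q'Y'^2/Q^2\ge0$. The local maxima of $Y^2$ thus increase with $\xi$, which proves the first statement.

For $j>k$, let $Z=d^{j-1}_{k0}$ with the same sign convention. Put $W=\sqrt{j^2-k^2}$ and $q=j^2\sech^2\xi-k^2$. The Legendre recurrences read
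\[
Y'=-juY+WZ,\qquad Z'=juZ-WY .
\]
They imply
\[
E:=Y^2+\frac{Y'^2}q=Z^2+\frac{Z'^2}q,\qquad E'=\frac{2jW\sech^2\xi}{q^2}\,Y'Z' .
\]
Let $\xi_1$ be the largest critical point of $Y$. By interlacing of zeros, $Y$ and $Z$ are positive on $[\xi_1,\infty)$. The Wronskian $Y'Z-Z'Y$ vanishes at infinity and has derivative $-2j\sech^2\xi\,YZ$, so $Z'(\xi_1)<0$. The recurrences give $Z'(\xi_1)=-qY/W$, so $q>0$ on $[0,\xi_1]$.

Since $Z$ is even or odd, it has a largest critical point $\xi_0$ in $[0,\xi_1)$. On $(\xi_0,\xi_1)$ we have $Z>0$ and $Z'<0$, and hence $WY=juZ-Z'>0$. It follows that $Y''<0$, $Y'>0$ and $E'<0$ there. Therefore
\[
M_{j,k}=E(\xi_1)<E(\xi_0)\le M_{j-1,k}.
\]
The last statement follows from the limit $|d^j_{k0}(z/j)|\to|\Bes_k(z)|$. $\square$

\smallskip
The ratio $B_{j+1,k}/B_{j,k}$ equals $(j+1)(j+\frac12)/[(j+1)^2-k^2]$. For $k\ge1$, the sequence $B_{j,k}$ therefore increases up to $j=2k^2-1$, takes the same value at $j=2k^2$, and then decreases.

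\emph{Case $k=0$.} Here $M=1\ge2B$, with equality only for $j=1$.

\emph{Case $k\ge3$.} Equation~(\ref{B}) at $j=2k^2$ gives $2B\le0.52/k$ for all $j$. Landau \cite{Landau} proved that $k^{1/3}\max|\Bes_k|$ increases with $k$, and $\max\Bes_3>0.434$. Hence $M>0.39k^{-2/3}>0.52/k$, and all these schemes are bumps.

\emph{Cases $k=1,2$.} Table~\ref{tab2} lists $p=(d^j_{k0})^2$ as a polynomial in $w=\sin^2\phi$. Each value $p(w_0)$ is a lower bound on $M$. In the starred rows it also gives an upper bound, as follows. The polynomial $p$ has only real zeros, so $(\ln p)''\le-k/w^2\le-1$ before its first positive zero. The point $w_0$ lies in that interval, and substitution gives $|(\ln p)'(w_0)|<0.01$. By the Lemma, $M\le e^{0.00005}p(w_0)$.

\begin{table}[h]
\begin{tabular}{l|l|c|c}
\hline\hline
$(j,k)$ & $p(w)$ & $w_0$ & $p(w_0)$\\
\hline
$(4,1)^*$ & $5w(1-w)(1-\frac74w)^2$ & 0.1639 & 0.34850\\
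$(6,2)$ & $\frac{105}4w^2(1-3w+\frac{33}{16}w^2)^2$ & 0.2138 & 0.24610\\
$(7,2)^*$ & $\frac{189}4w^2(1-w)(1-\frac{11}3w+\frac{143}{48}w^2)^2$ & 0.1620 & 0.24361\\
$(8,2)^*$ & $\frac{315}4w^2(1-\frac{11}2w+\frac{143}{16}w^2-\frac{143}{32}w^3)^2$ & 0.1268 & 0.24201\\
$(10,2)^*$ & $\frac{1485}8w^2(1-\frac{26}3w+\frac{195}8w^2-\frac{221}8w^3+\frac{4199}{384}w^4)^2$ & 0.0836 & 0.24012\\
$(11,2)$ & $\frac{2145}8w^2(1-w)(1-10w+\frac{255}8w^2-\frac{323}8w^3+\frac{2261}{128}w^4)^2$ & 0.0700 & 0.23953\\
\hline\hline
\end{tabular}
\caption{\label{tab2}Polynomials for the borderline schemes, with values rounded to five decimals.}
\end{table}

For $k=1$, the monotonicity of $M$ and $B$ gives:
\begin{itemize}
\item $j=1$ is symmetric, since $M=2B=1/2$.
\item $j=2,3$ are dips, since $M\le3/8<15/32\le2B$.
\item $4\le j\le8$ are dips, since $M<0.3486<0.3491<2B_{8,1}\le2B$.
\item $j\ge9$ are bumps, since $2B<0.334<0.338<\max\Bes_1^2$.
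\end{itemize}
For $k=2$, the values of $2B$ at $j=6,\dots,12$ are
\[
0.24170,\quad0.24438,\quad0.24438,\quad0.24280,\quad0.24027,\quad0.23719,\quad0.23380 .
\]
Row $(6,2)$ shows that all $j\le6$ are bumps. The starred rows show that $j=7,8,10$ are dips, and $j=9$ is a dip because $M_{9,2}<M_{8,2}$. Row $(11,2)$ shows that $j=11$ is a bump. All $j\ge12$ are bumps because $\max\Bes_2^2>0.236$. $\square$

\hd{C. Proof of Theorem 2}
\emph{Step 1: a uniform bound.} Let $\sigma\ge1$. Equation~(\ref{channel}) gives $P_{mn}\le C/\sigma$. The definition of $\beta$ gives $\sin\beta\ge ra\sin\theta$, and also $D^j\le e^{-2\sigma^2s^2}$. Inserting these in Eq.~(\ref{fourier}) yields
\[
P_{mn}\le C(b\sigma)^{-1/2}.
\]
For small $b$ we use a different estimate. Continue Eq.~(\ref{fourier}) to $\theta=-i\lambda$ and use $\Leg_j(\cosh y)\le e^{jy}$ for $y\ge0$. This gives
\[
\langle e^{\lambda K}\rangle\le\exp\big[2\sigma^2\sinh^2(\lambda/2)+2b\sinh(\lambda/2)\big].
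\]
Take $\lambda=1/\sigma$. The tilted law is a mixture of Bernoulli sums with variance at least $\sigma^2/e$, so its point probabilities are at most $C/\sigma$. Hence
\begin{equation}
P_{mn}\le C\sigma^{-1}e^{-0.4k/\sigma}\le C/k\qquad\text{if }k\ge1\text{ and }b\le k/2.
\label{smallb}
\end{equation}
Use the first bound when $\sigma\ge k$ and the other two when $\sigma<k$. We obtain
\begin{equation}
U(I)\le C[(1+k)\sigma]^{-1/2}\qquad(\sigma\ge1).
\label{global}
\end{equation}

\emph{Step 2: the caustic.} Since $\Delta^3=kmn/(2j^2)$, we have $\frac14\min(k,n)\le\Delta^3\le\min(k,n)$. Let $\Delta\to\infty$ and $\sigma^2/\Delta^2\to v<\infty$, so that $j(1-I)=O(\Delta^2)$ and $I\to1$. Assume $b\ge k/2$, and put
\[
x=(b-k)/\Delta,\qquad H=\sqrt{2/(k\Delta)},\qquad \Phi_\pm=\nu\beta\pm k\theta .
\]
Equations~(\ref{fourier}) and (\ref{stieltjes}), together with $\sin\beta\ge ra\sin\theta$, give
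\begin{equation}
P_{mn}=\frac1{\sqrt{2\pi^3}}\sum_\pm\int_0^\pi\frac{D^j\cos(\Phi_\pm-\pi/4)}{\sqrt{j\sin\beta}}\,d\theta+O(1/b).
\label{osc}
\end{equation}
The error is $o((b\Delta)^{-1/2})$, because $\Delta=o(k)$.

Set $\theta=t/\Delta$ and first restrict to $0<t\le t_0$, with $t_0$ fixed. Uniformly there, $D^j\to e^{-vt^2/2}$ and $j\sin\beta=(bt/\Delta)(1+o(1))$. Differentiating the definition of $\beta$ gives
\begin{equation}
\frac{d\beta}{d\theta}=\frac{ra}{D\sqrt{1+I(1-a^2)\tan^2(\theta/2)}} .
\label{dbeta}
\end{equation}
Since $b(1-I)=O(\Delta^2)$, it follows that
\[
\frac{d\Phi_-}{dt}=x-\frac{b(1-a^2)}{8\Delta^3}\,t^2\,(1+o(1))+o(1).
\]
The function $h(a)=a(1-a^2)$ is Lipschitz on $[0,1]$ and satisfies $jh(k/j)=2\Delta^3$. Also $ja-k=x\Delta+O(\Delta^2)$. Hence
\[
b(1-a^2)=\nu rh(a)=2\Delta^3(1+o(1))+O(|x|\Delta),
\]
and therefore
\[
\frac{d\Phi_-}{dt}=x-\frac{t^2}4+o(1+|x|),\qquad \frac{d\Phi_+}{dt}=\frac{b+k}\Delta\,(1+o(1)).
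\]

Use the rescaled phase as integration variable and apply the Riemann--Lebesgue lemma. The $\Phi_+$ integral over $t\le t_0$ is then $o((b\Delta)^{-1/2})$. The same holds for the $\Phi_-$ integral if $|x|\to\infty$. If instead $x$ converges, then $b/k\to1$, and dominated convergence shows that the $\Phi_-$ term divided by $H$ tends to
\begin{equation}
\frac1{2\pi^{3/2}}\int_0^{t_0}t^{-1/2}e^{-vt^2/2}\cos\Big(\frac{t^3}{12}-xt+\frac\pi4\Big)dt .
\label{airy}
\end{equation}
For $t_0=\infty$ and $v=0$ this is the known integral representation of $\Ai^2(-x)$ \cite{Vallee}. The factor $e^{-vt^2/2}$ is Gaussian averaging over $x$, so for general $v$ the integral equals $A_v(-x)$.

\emph{Step 3: the case $v>0$.} The part of Eq.~(\ref{osc}) with $t>t_0$ is at most
\[
C(b\Delta)^{-1/2}\Big[\int_{t_0}^\infty t^{-1/2}e^{-cvt^2}dt+o(1)\Big],
\]
which is negligible as $t_0\to\infty$. Thus $P_{mn}/H\to A_v(-x)$ when $x$ converges. When $|x|\to\infty$ we have $P_{mn}/H\to0$, where Eq.~(\ref{smallb}) covers $b<k/2$. Every fixed $x$ is eventually attained by some phase, because $k\ge\Delta^3$ and $\nu r-k\ge\Delta^3-O(\Delta^2)$. Passing to subsequences gives $U/H\to F(v)$, uniformly for $v$ in compact subsets of $(0,\infty)$.

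\emph{Step 4: the case $I=1$.} Let $x$ be bounded. Equation~(\ref{dbeta}) gives
\[
\Big|\frac{d^2\Phi_\pm}{d\theta^2}\Big|=\frac{\nu a(1-a^2)s}{2(1-a^2s^2)^{3/2}}\ge c\Delta^3\theta .
\]
Van der Corput's lemma \cite{Stein} states that
\[
\Big|\int\psi e^{i\Phi}\Big|\le C(\inf|\Phi''|)^{-1/2}\Big(\sup|\psi|+\int|\psi'|\Big).
\]
Our amplitude has at most two monotone pieces and is bounded by $C(b\sin\theta)^{-1/2}$. Summing over dyadic intervals, the range $[t_0/\Delta,\pi/2]$ contributes $O(H/t_0)$. The range $[\pi/2,\pi-\Delta^{-3/2}]$ contributes $O(b^{-1/2}\Delta^{-3/4})=o(H)$ by the same lemma. The remaining range obeys the same bound on taking absolute values.

Hence $P_{mn}/H\to\Ai^2(-x)$ locally uniformly in $x$. The limit has its global maximum at a point $x_1>0$, so the pattern has a local maximum at $x_1+o(1)$. By the Lemma of Sec.~B, the global maximum of the pattern lies in $0<x\le x_1+o(1)$. Therefore $U(1)/H\to F(0)$.

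\emph{Step 5: the width.} When $\Delta\to\infty$, Eq.~(\ref{B}) gives $B=O(1/k)=o(H)$. Equation~(\ref{global}) gives $U\le CHv^{-1/4}$, which excludes half-maximum crossings at large $v$. Steps 3 and 4 then show that $1-I_U\sim4v_*\Delta^2/N$.

Finite spectral variance gives $1-I(\tau)\sim\Omega^2\tau^2$ as $\tau\to0$. Because $S$ is a density, $I(\tau)$ is bounded away from one outside any neighborhood of zero. This proves Eq.~(\ref{law}).

It remains to prove the uniform estimate. By passing to subsequences, we need only treat $N\to\infty$ with $k$ fixed or with $n$ fixed. In both cases we claim that
\[
U(1)\ge c'(1+k)^{-1/2},\qquad B=o(U(1)),
\]
where $c'>0$ may depend on the fixed value. For fixed $k$ this follows from Sec.~B. For fixed $n$, Eq.~(\ref{sum}) shows that $\nu(d^j_{k0})^2$ is a probability density in $u$ with
\[
\langle u^2\rangle\le\Big\langle\frac{u^2}{1-u^2}\Big\rangle=\frac{2n+1}{2k}.
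\]
Chebyshev's inequality gives $U(1)\ge(4\nu)^{-1}\sqrt{k/(2n+1)}$, while $B$ is exponentially small. This proves the claim.

Equation~(\ref{global}) now gives $1-I_U=O(1/N)$. Conversely, the term with no flips in Eq.~(\ref{channel}) gives
\[
U(I)\ge(1-\epsilon)^NU(1)\ge[1-N(1-I)/2]\,U(1),
\]
so $1-I_U\ge1/(2N)$ for large $N$. $\square$

\hd{D. Proof of Theorem 3}
Put $\alpha=k/j$, $\kappa=k/\sqrt j$ and $I_0=\min\{\kappa^{-2},(jB)^{-2}\}$. With $z=\tanh(\lambda/2)$, the flip model gives
\begin{equation}
e^{-\lambda k}\langle e^{\lambda K}\rangle_l=\frac{(1+rz)^{j+l}(1-rz)^{j-l}}{(1+z)^m(1-z)^n}.
\label{tilt}
\end{equation}

\emph{Upper bound on $I_L$.} By Eq.~(\ref{sum}), the average of $P_{mn}$ over $u$ is $\sum_lR(k|l)/(N+1)$. Let $G_1=\epsilon+(1-\epsilon)y$ and $G_2=1-\epsilon+\epsilon y$. The sum over $l$ is the coefficient of $y^m$ in
\[
\sum_lG_1^{j+l}G_2^{j-l}=\frac{G_2^{N+1}-G_1^{N+1}}{r(1-y)} .
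\]
This coefficient is $1/r$ times a difference of two cumulative probabilities. Thus $L\le1/[(N+1)r]$, and $I_L\le(jB)^{-2}$.

Next take $\phi=0$, so that $l=0$, and let $n\ge1$ and $I\le1/2$. Tilt with $z=\alpha$ and compare with $I=0$. By Eq.~(\ref{tilt}), $P_{mn}/B$ is $(1-I\alpha^2)^j$ times the ratio of the two tilted probabilities at $k$. The tilted law in the numerator has variance at least $N(1-\alpha^2)(1-I)/16$. The one in the denominator is a binomial evaluated at its mean, so its value is at least $c[N(1-\alpha^2)]^{-1/2}$. Hence
\[
P_{mn}/B\le Ce^{-I\kappa^2}.
\]
For $n=0$ the ratio is exactly $(1-I)^j$, and the same bound holds. It gives $I_L\le C/\kappa^2$ for large $\kappa$, and this is trivial for bounded $\kappa$. Thus $I_L\le CI_0$.

\emph{Lower bound on $I_L$.} Let $I\le\delta I_0$, where $\delta$ is a small absolute constant. Equation~(\ref{B}) shows that $I_0\le C$, so we may assume $I\le1/40$. We show that $P_{mn}>B/2$ at every phase.

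For each $l$, choose the tilt that makes the mean of $K$ equal to $k$. Hoeffding's theorem and Eq.~(\ref{tilt}) give
\[
\frac{R(k|l)}B\ge\Big(\frac{1+\alpha}{1+z}\Big)^m\Big(\frac{1-\alpha}{1-z}\Big)^n(1+rz)^{j+l}(1-rz)^{j-l}.
\]
For $n=0$ this holds directly, with $z=1$ and the second factor omitted. By Pinsker's inequality, the first two factors are at least $e^{j(z-\alpha)^2}$. Put $y=rl/\sqrt j$ and $\zeta=\sqrt j(z-\alpha)$, and use $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$. Then
\[
\ln\frac{R(k|l)}B\ge\zeta^2+2y(\kappa+\zeta)-4I(\kappa^2+\zeta^2)\ge2\kappa y-4I\kappa^2-\tfrac{10}9y^2 .
\]
The ideal distribution of $l$ is even and has second moment $j(j+1)a^2/2$. Consequently
\begin{equation}
\frac{P_{mn}}B\ge e^{-4\delta}\big\langle\cosh(2\kappa y)\,e^{-10y^2/9}\big\rangle,\qquad
\langle y^2\rangle\le\min\Big\{Ij,\frac{b^2}{2j}\Big\}.
\label{lower}
\end{equation}
There are three cases.

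(i) Suppose $\kappa\le2$. Then $B\ge c/\sqrt j$, so $Ij\le C\delta$. Jensen's inequality in Eq.~(\ref{lower}) gives $P_{mn}>B/2$.

(ii) Suppose $\kappa>2$ and $b\le k$. The function $t^{-2}\ln\cosh t$ decreases, and $\ln\cosh(3\kappa^2)\ge3\kappa^2-\ln2\ge\frac52\kappa^2$. The quantity averaged in Eq.~(\ref{lower}) is therefore at least one for $|y|\le3\kappa/2$. By Chebyshev's inequality this event has probability at least $7/9$. Thus $P_{mn}\ge\frac79e^{-4\delta}B>B/2$.

(iii) Suppose $\kappa>2$ and $b>k$. For $\theta\le1$ we have
\[
D^j=e^{-\sigma^2\theta^2/2}+O(j\theta^4e^{-cj\theta^2}),\qquad \beta=ra\theta+O(r\theta^3).
\]
For $1\le\theta\le\pi$, both $D^j$ and the Gaussian are exponentially small in $j$. Equations~(\ref{fourier}) and (\ref{hilb}) give
\[
P_{mn}=\frac1\pi\int_0^\infty\cos(k\theta)\,e^{-\sigma^2\theta^2/2}\,\Bes_0(b\theta)\,d\theta+O\big(r/j+j^{-3/2}\big).
\]
The main term is the density at $k$ of an arcsine law on $(-b,b)$ convolved with a Gaussian of variance $\sigma^2$. The arcsine density is at least $1/(\pi b)$, and $\sigma\le k<b$. Gaussian displacements between $0$ and $2\sigma$ therefore contribute at least $0.47/(\pi b)\ge0.09/(jr)$. The error is $O(r)/(jr)$, and $r^2\le\delta/4$. For small $\delta$ we conclude that $P_{mn}\ge0.05/(jr)\ge B$, because $r\le\sqrt\delta/(jB)$.

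This proves $I_L\asymp I_0$. Finally, Eq.~(\ref{B}) gives $1/I_0\le j$, with this order attained at $k=0$. It also gives $1/I_0\ge c\ln j$, since either $\kappa^2\ge\frac18\ln j$ or $j^2B^2\ge c\sqrt j$. That order is attained at $\kappa^2\sim\ln j$. $\square$

\hd{E. Proof of Theorem 4 and the $3/3$ dip}
Here $N=2j$ may be odd. Equal losses commute with the interferometer. Given $N$ surviving photons, the input is a mixture of states $|j+l,j-l\rangle$ with weights $w_l$. There are no coherences between different $l$, because the lost photons reveal $l$. Up to a factor independent of $\phi$, the rate at $I=1$ is
\[
\widetilde P(\phi)=\sum_lw_l\,d^j_{kl}(\phi)^2 .
\]
We use $U$ and $L$ for its maximum and minimum.

Given $p$ pairs, $j+l$ is hypergeometric: it counts the signal photons among $N$ photons drawn from $p$ signal and $p$ idler photons. For any distribution of $p$ we therefore have $\langle l^2\rangle\le N/4$ and $w_j\le2^{-N}$. Hoeffding's tail bound \cite{H63} gives $w_k\le e^{-2k^2/N}$.

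Now $\widetilde P(0)=w_k$, and by Eq.~(\ref{sum}) the average of $\widetilde P$ over $u$ is $1/(N+1)$. Hence
\[
1-V\le2L/U\le2(N+1)w_k .
\]
This proves both exponential bounds. It also proves the remaining bound when $k^2\ge N\ln N$.

Suppose $k^2<N\ln N$. The generator of the rotation has norm $j$, so for $l\ne k$ we have $(d^j_{kl})^2\le j^2\phi^2\le5j^2(1-u)$. The range $1-u<1/(20j^3)$ contributes at most $1/(2N)$ to the second integral in Eq.~(\ref{sum}). This is at most half of that integral. Integrating $\widetilde P/(1-u)$ over the rest of the interval gives
\[
U\ln(5N^3)\ge\frac12\sum_{l\ne k}\frac{w_l}{|k-l|}.
\]
Combining this with $U\ge w_k$ and Jensen's inequality yields
\[
U\,[1+2\ln(5N^3)]\ge\Big\langle\frac1{1+|k-l|}\Big\rangle\ge\frac1{1+k+\sqrt N/2}.
\]
Since $L\le1/(N+1)$, we obtain $1-V\le C(\ln N)^{3/2}/\sqrt N$. $\square$

For squeezed vacuum, the weights are
\[
w_l\propto\sum_p\rho^{-p}\binom p{j+l}\binom p{j-l}\propto\sum_i\binom{j+l}i\binom{j-l}i\rho^i,
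\]
where we used $\binom p{j+l}\binom p{j-l}=\sum_i\binom{j+l}i\binom{j-l}i\binom{p+i}N$. For $j=3$, the weights for $|l|=0,1,2,3$ are proportional to
\[
1+9\rho+9\rho^2+\rho^3,\qquad1+8\rho+6\rho^2,\qquad1+5\rho,\qquad1,
\]
with total $\Sigma=7+35\rho+21\rho^2+\rho^3$ over all seven values of $l$.

For the $3/3$ scheme, $U=w_0$, because $w_0$ is the largest weight and $\sum_l(d^3_{0l})^2=1$. Moreover $L\le\widetilde P(\pi/2)=(1+\frac32\rho)^2/\Sigma$, and $B=5/16$. The dip condition $U+L<2B$ therefore holds whenever $3\rho^3-15\rho^2-79\rho-19<0$. This cubic has one positive root and equals $-75$ at $\rho=8$, so the condition holds for all $\rho\le8$.

\end{document}
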